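# Which planar motions of three point vortices have a closed form?

Claude

*Autonomous unpublished manuscript*

## Abstract

The motion of three point vortices of arbitrary strengths is solved by one quadrature, which is known to be elliptic for three sets of strengths. We determine, for all nonzero real strengths, what kind of function this quadrature defines.

When the strengths are incommensurable, the period of at least one family of orbits satisfies no algebraic differential equation in the energy. No formula built from the classical special functions can then express it. For almost all strengths the same holds for every family.

When the strengths are commensurable, the quadrature is an Abelian integral. It is never elementary, and it reduces to an elliptic integral exactly for the ratios $(1,1,1)$, $(1,1,-1)$ and $(2,2,-1)$. Only finitely many ratios allow a reduction to a curve of any given genus.

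## Introduction

Gröbli (1877) reduced the three-vortex problem to quadratures and integrated it for special strengths. Synge (1949) and Aref (1979) classified the relative motions. Identical vortices were treated by E. A. Novikov (1975), and in Jacobi functions by Aref and Pomphrey (1982).

Conte and de Seze (2015) gave the quantitative solution for arbitrary strengths, in which the period is an integral along a curve that is in general transcendental. In their Appendix I they asked for which strengths this integral can be evaluated. They obtained elliptic integrals for $(1,1,1)$, $(1,1,-1)$ and $(2,2,-1)$, and suggested that other small integers might do as well. The first case shows why computing the genus of the orbit does not settle the question: there the orbit has genus four, and yet the integral is elliptic.

Other work includes the study of near-collapse by Leoncini, Kuznetsov and Zaslavsky (2000), and the reductions and phase portraits of Anurag and Goodman (2025) and of Gallay and Šverák (2026). As far as we know, the question of closed forms has remained open.

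In this paper we show that the three known elliptic cases are the only ones, and that for incommensurable strengths there is no solution by classical functions at all. No set of strengths is excluded.

The method is to continue the period to complex energies. We use Picard–Lefschetz theory as presented by Arnold, Gusein-Zade and Varchenko (1988). The local analysis of Appendix II follows the treatment of pseudo-Abelian integrals by Bobieński and Mardešić (2008) and D. Novikov (2009). Using monodromy as an obstruction to closed forms, even with a dense set of singularities, is an idea of topological Galois theory (Khovanskii 2014).

The first part states the result. The second describes the complex periods and gives a series for the period of a close pair. The third treats general incommensurable strengths, and the fourth treats vanishing angular momentum and opposite strengths. The fifth is devoted to commensurable strengths.

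## 1. Description of the problem

Three vortices with positions $z_j\in\mathbb C$ and nonzero real strengths $\kappa_j$ obey

$$2\pi i\,\frac{d\bar z_j}{dt}=\sum_{l\ne j}\frac{\kappa_l}{z_j-z_l}.\tag{1}$$

Let $r_k=|z_i-z_j|$, where $\{i,j,k\}=\{1,2,3\}$. The quantities

$$E=-\frac1{4\pi}\sum\kappa_i\kappa_j\log r_k^2,\qquad J=\sum\kappa_i\kappa_jr_k^2$$

are conserved. We put $K=\sum\kappa_j$, $Q=\sum\kappa_i\kappa_j$, and

$$a_k=1/\kappa_k,\qquad a_0=-(a_1+a_2+a_3)=-Q\,a_1a_2a_3 .$$

### The reduced motion

The shape of the triangle is $\zeta=(z_3-z_1)/(z_2-z_1)$. With $\eta=\bar\zeta$, define

$$s_1=(1-\zeta)(1-\eta),\qquad s_2=\zeta\eta,\qquad s_3=1,$$

$$\ell=\sum_{k=1}^3 a_ks_k,\qquad H=\sum_{k=1}^3a_k\log s_k+a_0\log\ell .\tag{2}$$

Fix $J\neq0$. Then $r_3^2\,\ell=a_1a_2a_3J$, and $h=\operatorname{Re}H$ is a nonconstant affine function of $E$. Equation (1) gives

$$2\pi i\,r_3^2\,\dot\eta=\frac{\kappa_1+\kappa_3}{\zeta}+\frac{\kappa_2\zeta}{\zeta-1}-\eta\Big(\kappa_1+\kappa_2+\frac{\kappa_3}{\zeta(1-\zeta)}\Big)=\kappa_1\kappa_2\kappa_3\,\ell\,\partial_\zeta H .\tag{3}$$

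The time is therefore given by the quadrature

$$dt=2\pi i\,(a_1a_2a_3)^2J\,\theta,\qquad \theta=\frac{d\eta}{\ell^2\,\partial_\zeta H},\qquad dH\wedge\theta=\omega:=\frac{d\zeta\wedge d\eta}{\ell^2}.\tag{4}$$

The closed orbits of $\zeta$ form annuli, which we call *families*. Each family has a period function $T(h)$. If $\kappa_i+\kappa_j\ne0$, the collision $r_k=0$ is surrounded by closed orbits, which form the *binary family* $k$.

### The result

A function is *differentially algebraic* if it satisfies a nontrivial equation $R(h,y,y',\dots,y^{(r)})=0$ with $R$ a polynomial. This class contains the elementary, elliptic, Abelian, hypergeometric and Painlevé functions. It is closed under algebraic operations, composition, inversion, differentiation and integration (see Rubel 1989).

If the strengths are commensurable, we rescale them so that $a_1,a_2,a_3$ are coprime integers. The complex orbits $e^H=\text{const}$ are then algebraic curves. We say that the motion *reduces to genus $g$* if, for all energies in some interval, one can write on the orbit

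$$\theta=\psi^*\vartheta+dR+\sum c_j\,dR_j/R_j .\tag{5}$$

Here $\psi$ maps the orbit onto a compact Riemann surface of genus $g$, $\vartheta$ is a meromorphic differential on that surface, $R$ and the $R_j$ are rational functions, and the $c_j$ are constants. All these data may depend on the energy in any way. Genus 0 means that the time is elementary. Genus 1 means that it is an elliptic integral plus elementary terms.

**Theorem.**

**(A)** *If the strengths are incommensurable, the period of at least one binary family is not differentially algebraic. If moreover $a_0\ne0$ and no two of $a_0,a_1,a_2,a_3$ with opposite signs are commensurable, this holds for every family.*

**(B)** *If the strengths are commensurable, every period satisfies a linear differential equation with coefficients rational in $e^h$. The motion never reduces to genus 0. It reduces to genus 1 if and only if the strengths are, up to order and a common factor,*

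$$(1,1,1),\qquad(1,1,-1)\qquad\text{or}\qquad(2,2,-1).$$

*For each $g$, only finitely many ratios of strengths allow a reduction to genus $g$.*

## 2. The complex periods

### The complex phase space

From now on $\zeta$ and $\eta$ are independent coordinates on $\mathbb P^1\times\mathbb P^1$, and $h$ is complex.

The locus $s_k=0$ consists of two *collision lines*, which cross at the collision point $O_k$. The curve $\ell=0$ is smooth if $K\neq0$ and has two components if $K=0$. It passes through $O_k$ exactly when $\kappa_i+\kappa_j=0$, and in that case we blow up $O_k$. We obtain a divisor $D$ with normal crossings and the following components.

| Component | Residue of $dH$ | Order of the pole of $\omega$ |
|---|---|---|
| collision line of $s_k=0$ | $a_k$ | 0 |
| exceptional curve over $O_k$ | $a_k$ | 1 |
| component of $\ell=0$ | $a_0$ | 2 |

Let $U$ be the complement of $D$, and $X$ the covering of $U$ on which $H$ becomes single-valued. Deck transformations add to $H$ the elements of $2\pi i\Lambda$, where $\Lambda=\mathbb Za_1+\mathbb Za_2+\mathbb Za_3$.

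The map to $(s_1:s_2:s_3)$ is a double covering of the projective plane, branched along $\zeta=\eta$. As a function of $s$, $H$ has no critical point if $a_0=0$. Otherwise it has the single nondegenerate critical point $s_1=s_2=s_3$, which gives the two equilateral triangles.

By (3), the remaining critical points in $U$ are collinear configurations $\zeta=\eta=x$ with

$$(\kappa_1+\kappa_2)x^3-(\kappa_1+2\kappa_2)x^2-(\kappa_1+2\kappa_3)x+\kappa_1+\kappa_3=0 .$$

At a root of multiplicity $\mu$, $H$ has the local form $y^2+x^{\mu+1}$, and the exchange of $\zeta$ and $\eta$ is $y\mapsto-y$.

Comparing coefficients, a triple root must satisfy $2x^3-3x^2-3x+2=0$. Hence $x\in\{-1,\frac12,2\}$, and the strengths are a permutation of a multiple of $(4,4,-5)$. For all other strengths there is at most one degenerate critical point, a *cusp*, and there is then at most one other collinear critical point.

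When $a_0=0$, we also count as critical the finitely many points where a level curve of $H$ is tangent to $\ell=0$.

### Continuation and monodromy

A cycle $\sigma$ in the fibre $X_h=\{H=h\}$ has a period $f_\sigma(h)=\oint_\sigma\theta$. Up to a constant factor and a translation of $h$, each $T$ is such a function. We also call linear combinations of the $f_\sigma$ periods.

Near any noncritical point there is a vector field tangent to $D$ on which $dH=1$. Near a component $x=0$ of residue $a\ne0$, for instance, it is $x\partial_x/a$ in suitable coordinates. Gluing these fields, we can transport cycles along any path that avoids the critical values. Transport preserves the intersection form $\langle\,,\rangle$ and continues the periods analytically.

The critical values form finitely many cosets of $2\pi i\Lambda$. They lie on finitely many vertical lines, on which they may be dense. The two half-planes outside these lines will be called the left and right *ends*. On each end the periods are holomorphic, and for $a\in\Lambda$ they are permuted by

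$$\tau_af(h)=f(h+2\pi ia).$$

Let $\beta$ be a path from an end to a critical value $h_*$. The fibre $X_{h_*}$ contains at most one lift of each critical point. Thus Picard–Lefschetz theory applies to any given compact cycle on a small enough circle around $h_*$.

The nondegenerate critical points of $X_{h_*}$ have disjoint vanishing cycles $\delta_j$, whose periods are holomorphic and nonzero at $h_*$. Put

$$N_\beta\sigma=\sum_j\langle\sigma,\delta_j\rangle\delta_j,\qquad\text{so that } N_\beta^2=0 .$$

Choose the sign of $\langle\,,\rangle$ suitably, and leave aside the strengths $(4,4,-5)$, for which we shall not need what follows. The monodromy $M_\beta$ is then the product of $1+N_\beta$ and a commuting operator of finite order, which comes from a cusp or from tangencies. Hence

$$M_\beta^d=1+dN_\beta\quad\text{for some integer } d\geq1.\tag{6}$$

In particular $N_\beta$ acts on periods, and it preserves the property of being differentially algebraic.

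Suppose that real orbits approach one or more saddles as $h\to h_*$. Then their period satisfies

$$N_\beta f\neq0.\tag{7}$$

Indeed, each passage near a saddle contributes a positive multiple of $-\log|h-h_*|$ to the time, so the terms of $N_\beta f(h_*)$ cannot cancel.

### The two ends

On the left end, the fibres lie near the components of $D$ with positive residue. Near a crossing of two such components with commensurable residues, a fibre is a union of annuli. We call their core circles *necks*. The orbits of a binary family with $a_k>0$ are necks at $O_k$.

The next lemma is proved in Appendix II. It also holds on the right end, with the negative residues.

**Lemma 1.** *On the left end, every period $f_\sigma$ has the following properties.*

*(i) It is annihilated by $\prod(\tau_b-1)^2$, the product being over the positive residues $b$.*

*(ii) Fix a commensurability class of positive residues and a common multiple $m$ of its members. Let $\Theta$ be the product of the $(\tau_b-1)^2$ over the other positive residues. Then*

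$$\Theta(\tau_m-1)f_\sigma=\Theta f_{\nu\sigma},\qquad \nu\sigma=\sum_\gamma w_\gamma\langle\sigma,\gamma\rangle\gamma .$$

*The sum is over the necks of this class, the $w_\gamma$ are nonzero integers of one sign, and $\tau_mf_\gamma=f_\gamma$.*

*(iii) If only collision lines have positive residue, $f_\sigma\to0$ as $\operatorname{Re}h\to-\infty$ with $\operatorname{Im}h$ fixed.*

### The period of a close pair

Fix $k$. Write $a=a_k$, and let $b,c$ be the other two of $a_1,a_2,a_3$. A Möbius change of coordinate turns the $s_j$ into

$$\zeta\eta,\qquad(1-u\zeta)(1-u\eta),\qquad(1+v\zeta)(1+v\eta),\qquad u+v=1,$$

where $u$ is at our disposal. The form $\omega$ changes at most by a sign. Put

$$G_n(\zeta)=(1-u\zeta)^{-nb/a}(1+v\zeta)^{-nc/a}=\sum_jG_{n,j}\zeta^j .$$

A neck $\gamma_k$ at $O_k$ has a period $f_k$ which is a series in $e^{nh/a}$, $n\ge1$. As $h$ increases by $2\pi ia$, the neck sweeps out a small torus. The coefficient of $e^{nh/a}$ is the integral of $e^{-nH/a}\omega/(2\pi ia)$ over this torus. It therefore equals $\pm2\pi i/a$ times the coefficient of $(\zeta\eta)^{n-1}$ in $G_n(\zeta)G_n(\eta)\,\ell^{-2-na_0/a}$.

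If $b+c\ne0$, take $u=c/(b+c)$. Then $\ell=(b+c)(1+\rho\zeta\eta)$ with $\rho=(ab+bc+ca)/(b+c)^2$. For small $\varepsilon=e^{h/a}|b+c|^{-a_0/a}$, the period of the binary family is

$$T=\frac{4\pi^2|J|}{|\kappa_k|(\kappa_i+\kappa_j)^2}\sum_{n\ge1}B_n\varepsilon^n,\qquad B_n=\sum_{j=0}^{n-1}G_{n,j}^2\binom{-2-na_0/a}{n-1-j}\rho^{\,n-1-j}.\tag{8}$$

The first term, with $B_1=1$, is the one given by Conte and de Seze.

If $b+c=0$, there are two necks on the exceptional curve, and we let $\gamma_k$ be either one. Take $u-v=-a/b$, so that $\ell=-b(\zeta+\eta)$. For $n\ge2$, the coefficient of $e^{nh/a}$ is then a nonzero multiple of the coefficient $B_n$ of $(\zeta\eta)^{n-1}$ in $(\zeta+\eta)^{n-2}G_n(\zeta)G_n(\eta)$. In particular

$$B_2=\frac{4b^2}{a^2},\qquad B_3=\frac{9b}{a}\Big(\frac{3b^2}{a^2}-1\Big).\tag{9}$$

## 3. The general case: incommensurable strengths

In this part and the next, the strengths are incommensurable. We call a function on an end *$a$-finite* if it is annihilated by a nonzero polynomial in $\tau_a$.

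Let $\mathcal V$ be the complex span of the periods of all the vanishing cycles $\delta_j$, for all paths $\beta$. It contains the image of every $N_\beta$, and it is invariant under $\tau_a$ for $a\in\Lambda$.

### Differential equations and monodromy

**Lemma 2.** *Let $f$ be a period that is differentially algebraic and $a$-finite, with $0\ne a\in\Lambda$. Then $f$ lies in a finite-dimensional space $F$ of periods that is invariant under $\tau_a$ and all the $N_\beta$. If $f\in\mathcal V$, one can take $F\subset\mathcal V$.*

*Proof.* Choose an equation $R=0$ for $f$ of least order $r$, and of least degree in $y^{(r)}$. Then $S=\partial R/\partial y^{(r)}$ is nonzero on $f$ at some point $h_1$. A solution on which $S$ does not vanish at $h_1$ is determined by its $r$-jet there.

For a finite sequence $N_1,\dots,N_n$ of operators $N_\beta$, let $Z$ be the Zariski closure of the set

$$\{(1+t_1N_1)\cdots(1+t_nN_n)f:\ t\in\mathbb C^n\}.$$

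The $N_i$ have finite rank, so $Z$ is an irreducible variety in a finite-dimensional space. It contains $f$.

By (6), the points with $t$ in a sublattice of $\mathbb Z^n$ are analytic continuations of $f$. So all of $Z$ consists of solutions of $R=0$. The $r$-jet at $h_1$ is injective on a dense open subset of $Z$, whence $\dim Z\le r+1$.

Choose the sequence so that $\dim Z$ is maximal. Adding a factor $1+tN_\beta$ on the left cannot then enlarge $Z$. Hence the span of $Z$ is invariant under every $N_\beta$.

Apply this to finitely many translates that span all the $\tau_a^nf$. The smallest space $F$ that contains them and is invariant under the $N_\beta$ has finite dimension. It is invariant under $\tau_a$, because conjugation by $\tau_a$ permutes the $N_\beta$. It lies in $\mathcal V$ if $f$ does. ∎

**Lemma 3.** *Suppose that $f$ is $a$-finite and that $R_1(\tau_{b_1})\cdots R_n(\tau_{b_n})f=0$, where the $R_i$ are nonzero polynomials and all $b_i/a$ are irrational. Then $f$ is an exponential polynomial.*

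*Proof.* If $n=1$, the translates of $f$ by the dense group $2\pi i(\mathbb Za+\mathbb Zb_1)$ span a finite-dimensional space. This space is closed, so it is invariant under all vertical translations, and hence under $d/dh$.

For $n>1$, the case $n=1$ shows that $R_2\cdots R_nf$ is an exponential polynomial. An exponential polynomial is $b$-finite for every $b\neq0$. We can therefore drop $R_1$ at the cost of changing $R_2$, and conclude by induction. ∎

The next lemma carries information from one end to the other.

**Lemma 4.** *Let $a_0\neq0$ and $0\ne a\in\Lambda$. If $f\in\mathcal V$ is differentially algebraic and $a$-finite on one end, then every continuation of $f$ to the other end is $a$-finite.*

*Proof.* Take $F\subset\mathcal V$ from Lemma 2. It is invariant under every $M_\beta$. This is clear if there is no cusp, and it is proved in Appendix III otherwise.

Consider the first vertical line of critical values. The singular points of a basis of $F$ on this line form a discrete set, and the monodromy around each of them preserves $F$. So the continuation of $F$ across the line does not depend on the crossing point.

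The same argument applies to each following line. Thus $F$ has a single continuation to the other end. Translating the path by $2\pi ia$ shows that this continuation is invariant under $\tau_a$. ∎

### A neck cannot be forgotten

**Lemma 5.** *Let $\gamma$ be a neck, let $m$ be as in Lemma 1(ii) for its class, and let $b/m$ be irrational. If $V=N_\beta f_\gamma$ is nonzero, then $V$ is not $b$-finite on the end of $\gamma$. In particular, $V$ is not an exponential polynomial.*

*Proof.* Write $N=N_\beta$. Suppose that a period $f_\sigma$ is $b$-finite. By Lemma 1(ii) and Lemma 3, $f_{\nu\sigma}$ is an exponential polynomial. It has no singularity, so $f_{N\nu\sigma}=0$.

Now assume that $V$, the period of $N\gamma$, is $b$-finite. By induction, all the cycles $(N\nu)^nN\gamma$ with $n\geq1$ have period zero.

Let $\Gamma$ be the real matrix with entries $|w_{\gamma'}|^{1/2}\langle\gamma',\delta_j\rangle$. Its rows are indexed by $j$, and its columns by the finitely many necks $\gamma'$ of the class that meet some $\delta_j$. On the coefficients of a cycle $\sum u_j\delta_j$, the operator $N\nu$ acts as $\pm\Gamma\Gamma^{\mathsf T}$.

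The coefficient vector of $N\gamma$ is proportional to a column of $\Gamma$. It therefore lies in the image of the symmetric matrix $\Gamma\Gamma^{\mathsf T}$, on which that matrix is invertible. Hence $N\gamma$ is a linear combination of the $(N\nu)^nN\gamma$ with $n\ge1$. This gives $V=0$, a contradiction. ∎

### Every family reaches a saddle

**Lemma 6.** *Suppose that $a_0\ne0$ and that no two strengths are opposite. Then the period $f$ of any family satisfies $N_\beta f\ne0$ for some $\beta$.*

*Proof.* On the real sphere $\eta=\bar\zeta$, the orbits are level curves of $\ell\prod s_k^{a_k/a_0}$. Starting from the family, move through these curves in both directions. Pass through the circle $\ell=0$ and through a closed curve with a cusp, if these occur.

If no saddle were met, the curves would sweep out the sphere and shrink to a point on each side. This is impossible, since each of the three collision points is surrounded by closed curves. So we reach a family that is bounded by a saddle, and (7) applies to it. It remains to see that its period is a linear combination of continuations of $f$.

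Near the circle $\ell=0$, the function $\ell\prod s_k^{a_k/a_0}$ is holomorphic and has no critical point. Moving its value along a small half-circle transports the orbits from one side to the other.

Near a cusp, the real orbit $\sigma$ follows the real branch of $y^2+x^3=\text{const}$. It meets once a vanishing cycle that joins the real root to a complex one. The monodromy acts with order six on the plane $P$ spanned by the vanishing cycles of the cusp, so the continuations of $\sigma$ span a space containing $P$. The orbit beyond the cusp differs from a continuation of $\sigma$ by an element of $P$. ∎

### Proof of (A) for general strengths

Assume that $a_0\ne0$ and that no two strengths are opposite.

*One binary family.* Divide $a_0,\dots,a_3$, whose sum is zero, into commensurability classes. A class with three members would contain the fourth. Two classes with two members each would give a pair of opposite strengths. So at least two classes are singletons, and some $a_k$ with $k\geq1$ is incommensurable with the three other numbers.

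Suppose that $f_k$ is differentially algebraic. It is invariant under $\tau_{a_k}$. By Lemma 6, some $V=N_\beta f_k$ is nonzero. This $V$ is differentially algebraic, and it is $a_k$-finite by Lemma 2.

By Lemma 4, $V$ is also $a_k$-finite on the other end. There, Lemma 1(i) and Lemma 3 show that $V$ is an exponential polynomial. This contradicts Lemma 5.

*Every family.* Assume in addition that no two residues of opposite signs are commensurable. Suppose that some family has a differentially algebraic period. Lemma 6 gives a differentially algebraic $V\in\mathcal V$ with $V\ne0$.

Suppose first that $V$ is not an exponential polynomial. On the left end, apply to $V$ the factors of the operator of Lemma 1(i), one at a time. Let $V_1$ be the last function obtained that is not an exponential polynomial. Then $(\tau_a-1)V_1$ is an exponential polynomial for some positive residue $a$, so $V_1$ is $a$-finite. Lemma 4, followed by Lemmas 1(i) and 3 on the right end, shows that $V_1$ is an exponential polynomial after all.

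Thus $V$ is an exponential polynomial. By Lemma 1(i), each of its exponents lies in $b^{-1}\mathbb Z\cap b'^{-1}\mathbb Z=\{0\}$ for some residues $b>0>b'$. So $V$ is a polynomial. On one of the two ends only collision lines occur, and Lemma 1(iii) gives $V=0$, a contradiction.

## 4. Nongeneric strengths

Two cases of (A) remain. We may permute the strengths and reverse all their signs.

### $Q=0$

Take $(a_1,a_2,a_3)=(p,q,-p-q)$ with $p,q>0$. Then

$$H=p\log(1-\zeta)(1-\eta)+q\log\zeta\eta .$$

On the real square $0<\zeta,\eta<1$ we have $\ell<0$. There $H$ is strictly concave, and its maximum is the only critical point of $H$ in $U$. The level ovals in the square represent the vanishing cycle $\delta$ of this point.

As $h\to-\infty$, the oval passes once through each corner of the square. In particular it meets $\gamma_1$ and $\gamma_2$ once each. Along the corresponding path,

$$N_\beta f_1=\pm f_\delta,\qquad N_\beta f_2=\pm f_\delta,\qquad f_\delta\ne0.\tag{10}$$

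This holds whether or not $p/q$ is rational.

Now let $p/q$ be irrational. If $f_2$ were differentially algebraic, $f_\delta$ would be $q$-finite by Lemma 2. This contradicts Lemma 5 applied to $\gamma_1$.

### Two opposite strengths

Take $(a_1,a_2,a_3)=(p,q,-q)$ with $p,q>0$ and $p/q$ irrational. Use the coordinate in which $s_1=1$, $s_2=\zeta\eta$ and $s_3=(1-\zeta)(1-\eta)$. With $x=\operatorname{Re}\zeta$, on the real sphere,

$$H=q\log\frac{|\zeta|^2}{|1-\zeta|^2}-p\log\big(p+q(2x-1)\big).$$

On the line $x=\frac12$ we have $H=h_0:=-p\log p$ and $\partial_xH=2q(|\zeta|^{-2}-1)$. The two equilateral triangles lie on this line and are saddles.

The half-plane $x>\frac12$ contains no critical point. Indeed, a collinear critical point $x=\frac12+t$ satisfies $pt^2+2qt+\frac34p=0$. In this half-plane $H=+\infty$ at $\zeta=1$, and $H<h_0$ for large $|\zeta|$.

For $h>h_0$, the level curves in the half-plane therefore form the binary family 3. They approach both saddles as $h\downarrow h_0$. The vanishing cycles of the two saddles are exchanged by $\zeta\leftrightarrow\eta$, so they have the same period $V$ up to sign. By (7), $N_\beta f_3$ is a nonzero multiple of $V$.

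For $h<h_0$, the level curve is a single unbounded orbit, which approaches both saddles as $h\uparrow h_0$. On the exceptional curve over $O_1$, use the coordinate $w=\eta/\zeta$. The two necks are at $w=0$ and $w=\infty$, and the curve $\ell=0$ passes through $w=-1$.

The two extremities of the unbounded orbit reach the same puncture of the complex orbit, at $w=-1$. Close the orbit by a small half-circle around that puncture. As $h\to-\infty$, the orbit tends to the circle $|w|=1$, so the resulting cycle is homotopic to a neck $\gamma_1$. By the argument for (7), $N_{\beta'}f_1$ is also a nonzero multiple of $V$, for a path $\beta'$ from the left end.

If $f_3$ were differentially algebraic, $V$ would be $q$-finite on the right end by Lemma 2. It would then be $q$-finite on the left end by Lemma 4. This contradicts Lemma 5 for $\gamma_1$, whose class is that of $p$.

This completes the proof of (A).

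## 5. Commensurable strengths

Now $a_1,a_2,a_3$ are coprime integers, and $X_h$ is the algebraic curve $e^H=e^h$ in $U$. Its periods are Abelian integrals, so they satisfy a Picard–Fuchs equation in $e^h$. This is the first assertion of (B).

The general curve $X_h$ is irreducible. Otherwise, by Bertini's theorem, $e^H=R\circ G$ for a rational function $G$ and a rational map $R$ of degree greater than one. Since $H$ has isolated critical points, $R$ is unramified over $\mathbb C^*$. Then $e^H$ is a proper power, which contradicts coprimality.

### A lower bound for the genus

On either end, let $\Pi$ be the rational span of the periods. Let $\Pi_0$ be the rational span of the periods of small loops around the punctures of $X_h$.

**Lemma 7.** *If the motion reduces to genus $g$, then $\dim_{\mathbb Q}\Pi/\Pi_0\le2g$.*

*Proof.* Fix an energy at which (5) holds. Let $\mu:\mathbb C\to\mathbb Q$ be a $\mathbb Q$-linear form that vanishes on the residues of $\theta$.

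Applying $\mu$ to the residues in (5), we see that the pull-back of the divisor $\mu(\operatorname{res}\vartheta)$ is $-\sum\mu(c_j)\operatorname{div}R_j$. Pushing forward, $\mu(\operatorname{res}\vartheta)$ is the divisor of a rational power $R_*$ of a meromorphic function on the target. The product $\psi^*R_*\prod R_j^{\mu(c_j)}$ has divisor zero, so it is constant.

Let $\sigma$ be a cycle with $\psi_*\sigma=0$ in the homology of the compact target. Then $\mu\big(\frac1{2\pi i}\oint_\sigma\theta\big)$ is the winding number of this constant along $\sigma$, hence zero. As $\mu$ is arbitrary, $\oint_\sigma\theta$ is a rational combination of periods around punctures.

So any $2g+1$ periods satisfy, at each such energy, a nontrivial rational relation modulo $\Pi_0$. There are only countably many possible relations. One of them holds at uncountably many energies, and therefore identically. ∎

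In Lemma 1(ii) we now have $\Theta=1$, so $\nu$ acts on $\Pi$ as $\tau_m-1$. It annihilates $\Pi_0$ and the periods of the necks.

The number $\langle\nu\sigma,\sigma\rangle$ is, up to sign, $\sum|w_\gamma|\langle\sigma,\gamma\rangle^2$. On the homology of the compactified curve the intersection form is nondegenerate. There the kernel of $\nu$ is the orthogonal of the necks, and the image of $\nu$ is their span.

Let $W\subset\Pi/\Pi_0$ be spanned by the periods of the necks on the chosen end. It is the image of $\nu$ and lies in the kernel of $\nu$. By Lemma 7, a reduction to genus $g$ implies

$$\dim_{\mathbb Q}W\le g.\tag{11}$$

The translation $\tau=\tau_1$ acts on $W$ with finite order. Suppose that a neck period contains a term $e^{nh/a}$ that occurs in no element of $\Pi_0$. Then $e^{2\pi in/a}$ is an eigenvalue of $\tau$ on $W$. If this root of unity has order $d$, then $\varphi(d)\le g$, where $\varphi$ is Euler's function.

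For $Q\ne0$, Appendix II shows that

$$\Pi_0\subset\mathbb C+\mathbb Ce^{-h/a_0}.\tag{12}$$

We now treat the three kinds of strengths in turn.

### $Q\ne0$ and no opposite strengths

Here $a_k\neq-a_0$. By (8) and (12), the first term $e^{h/a_k}$ of $f_k$ survives modulo $\Pi_0$. Hence

$$g\ge\varphi(|a_k|),\qquad k=1,2,3 .$$

This excludes $g=0$ and leaves finitely many cases for each $g$.

Let $g=1$. Then $|a_k|\le2$, and on each end $W$ is a line. If $a_i$ and $a_j$ have the same sign, $f_i$ and $f_j$ are proportional modulo $\Pi_0$. Comparing their first terms gives $a_i=a_j$.

Up to order and sign, this leaves $(a_1,a_2,a_3)=(1,1,1)$ and $(2,2,-1)$. In the second case take $(a,b,c)=(2,2,-1)$ in (8). Then $\rho=0$ and $G_4=(1+2\zeta)^2(1+\zeta)^{-4}$, so $B_4=G_{4,3}^2=16$.

Thus $f_1$ contains both $e^{h/2}$ and $e^{2h}$. These give the two eigenvalues $-1$ and $1$, which is impossible on a line. Only identical vortices remain.

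### Two opposite strengths

Take $(a_1,a_2,a_3)=(p,q,-q)$ with $p,q>0$ coprime, so that $a_0=-p$. Since $\sqrt3$ is irrational, (9) shows that $f_1$ contains $e^{2h/p}$ and $e^{3h/p}$. If $p\ne q$, then $f_2$ contains $e^{h/q}$. All these terms survive modulo $\Pi_0$. Hence

$$g\ge\varphi\big(p/\gcd(p,2)\big),\qquad g\geq\varphi(q),$$

which excludes $g=0$ and leaves finitely many cases for each $g$.

If $g=1$, then $\tau$ has a single eigenvalue on $W$. The two terms of $f_1$ force $p=1$, and the eigenvalue is 1. The term of $f_2$ then forces $q=1$. The strengths are $(1,1,-1)$.

### $Q=0$

Take $(a_1,a_2,a_3)=(p,q,-p-q)$ with $p\ge q>0$ coprime. The operator $N_\beta$ annihilates $\Pi_0$. So by (10), neither $f_1$ nor $f_2$ lies in $\Pi_0$, and $g\geq1$.

The oval $\delta$ crosses one neck at each of the four corners of the square. The exponents in the periods of these necks are:

- multiples of $1/p$ at $O_1$;
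- multiples of $1/q$ at $O_2$;
- integers at the two other corners, by Appendix II.

If $p>q$, the function $\nu f_\delta$ therefore contains $e^{h/p}$ with a nonzero coefficient. The space $\nu\Pi$ is $\tau$-invariant and is a quotient of $\Pi/\Pi_0$. Hence $\varphi(p)\le2g$, which again leaves finitely many cases.

Let $g=1$. Then $W$ is a line, spanned by $f_1$ and also by $f_2$. Both $\tau^p$ and $\tau^q$ fix it pointwise, so $\tau$ does too.

The map $\nu:\Pi/\Pi_0\to\Pi$ annihilates $W$. Its image is thus a line, which projects isomorphically onto $W$. It follows that $\tau$ fixes $\nu f_\delta$, whose exponents must then be integers. So $p=q=1$, and the strengths are proportional to $(2,2,-1)$.

Appendix I checks that the three remaining cases do reduce to genus 1. This completes the proof of (B).

## Conclusion

All the periods of the three-vortex problem are differentially algebraic exactly when the strengths are commensurable. The time is an elliptic integral exactly in the three known cases. Even the symmetric neutral system $(1,1,-2)$ is not elliptic. For incommensurable strengths, quadratures such as (4) and series such as (8) cannot be replaced by a formula in classical functions.

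Two finer questions are not settled here. When $Q=0$, or when two residues of opposite signs are commensurable, (A) concerns at least one binary family and not necessarily all families. Also, (B) concerns the reduction of the time integral to a single curve. It does not exclude sums of elliptic integrals with different moduli.

## Appendix I. The three elliptic cases

These cases are known (Conte and de Seze 2015), and the first two go back to Gröbli. We verify them for completeness.

For the strengths $(1,1,1)$, normalize $s_1+s_2+s_3=1$. Then $p=s_1s_2s_3$ is constant on an orbit. Put $e=s_1s_2+s_2s_3+s_3s_1$ and

$$\Delta=\prod_{i<j}(s_i-s_j)^2=e^2-4e^3+(18e-4)p-27p^2 .$$

We have $\omega=\pm ds_1\wedge ds_2/\sqrt{1-4e}$ and $dp\wedge de=\pm\sqrt\Delta\,ds_1\wedge ds_2$. Therefore

$$\theta=\pm\frac{p\,de}{\sqrt{(1-4e)\Delta}},$$

and the radicand is a quartic in $e$.

For the strengths $(1,1,-1)$ and $(2,2,-1)$, the orbits are respectively

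$$\zeta\eta(1-\zeta)(1-\eta)=e^h\ell,\qquad \zeta\eta(1-\zeta)(1-\eta)=e^h .$$

Both curves have bidegree $(2,2)$, so their genus is at most one. Genus zero was excluded in Section 5.

## Appendix II. The periods on an end

Cover the components of positive residue by finitely many charts in which

$$H=a\log x+b\log y,\qquad a>0,\qquad \theta=\frac1a\sum c_{jn}\,x^jy^n\,\frac{dy}y .$$

Here $b=0$ if the chart contains no second component. By the table of Section 2, the exponent of a coordinate is at least 1, 0 or $-1$ according as it defines a collision line, an exceptional curve or a component of $\ell=0$.

For $\operatorname{Re}h$ very negative, cut $\sigma$ into arcs, each lying in one chart. Choose the cut points away from the crossings of $D$, and continue each along a small disc transverse to $D$. Near a component of residue $a$, a cut point is then a holomorphic function of $e^{h/a}$. There are two kinds of arcs.

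*Arcs that stay near one component $x=0$.* Such an arc can be written $x=e^{h/a}y^{-b/a}$. The path of $y$ is fixed, except that its extremities depend holomorphically on $e^{h/a}$. Its contribution is a convergent Laurent series in $e^{h/a}$, which is annihilated by $\tau_a-1$.

*Arcs that pass through a crossing with $a,b>0$.* Up to arcs of the first kind, such an arc runs from $y=y_0$ to $x=x_0$. The series for $\theta$ converges uniformly on it, so we may integrate term by term. The term $(j,n)$ contributes

$$\frac{c_{jn}}{na-jb}\big(C_1e^{nh/b}-C_2e^{jh/a}\big)\quad\text{if }na\ne jb,$$

$$\frac{c_{jn}}{a}\,e^{jh/a}\Big(\frac hb+C_3\Big)\quad\text{if }na=jb,$$

where the $C_i$ are constants depending on $j,n$. Both expressions are annihilated by $(\tau_a-1)(\tau_b-1)$. This proves (i).

If $a/b$ is rational, let $m_0$ be the least common multiple of $a$ and $b$. Orient the neck so that $y$ turns positively. Its period is

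$$\frac{2\pi i\,m_0}{ab}\sum_{na=jb}c_{jn}e^{jh/a}.\tag{13}$$

If $a$ and $b$ belong to the chosen class, $\tau_m-1$ sends the contribution of the arc to $m/m_0$ times (13). The sign is that of the intersection of the arc with the neck. All other arcs are annihilated by $\Theta(\tau_m-1)$. This proves (ii).

If only collision lines have positive residue, the Laurent series contain only positive powers. On an arc of the second kind, the integrand is $O(|xy|)$, which is exponentially small, and the length in $\log y$ is $O(|h|)$. This proves (iii).

Finally, let the strengths be commensurable and $Q\ne0$. The punctures of $X_h$ then lie at the crossings with $a>0>b$. The period of a loop around a puncture again involves only the terms with $na=jb$. Either $j=n=0$, or one of the two indices is negative. A negative index equals $-1$ and belongs to $\ell=0$, so the term is a multiple of $e^{-h/a_0}$. This proves (12).

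## Appendix III. The monodromy of a cusp

We show that the space $F\subset\mathcal V$ in Lemma 4 is invariant under $M_\beta=(1+N_\beta)C$, where $C$ is the monodromy of a cusp.

The operator $C$ has eigenvalues $\lambda^{\pm1}$, with $\lambda=e^{i\pi/3}$, on the plane $P$ of the vanishing cycles of the cusp. It is the identity on $P^\perp$. Choose an eigenvector $e$ defined over $\mathbb Q(\lambda)$.

Let $\widetilde F$ be the space of complex cycles whose periods lie in $F$. It is invariant under each $N=N_{\beta'}$. It is also invariant under the conjugates of $N$ by powers of $M_\beta$, since these are operators of the same kind. As $1+N_\beta$ preserves $\widetilde F$, so do all the $C^nNC^{-n}$.

Write the vanishing cycles that occur in $N$ as

$$\delta_j=\xi_je+\bar\xi_j\bar e+\delta_j^\perp,\qquad\xi_j\in\mathbb Q(\lambda),\quad \delta_j^\perp\in P^\perp .$$

If every $\xi_j$ vanishes for every $N$, then $C$ is the identity on $\mathcal V$, and we are done.

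Otherwise, choose $N$ for which some $\xi_j\ne0$. Its vanishing cycles come from at most the two equilateral triangles and one collinear point. The exchange $\zeta\leftrightarrow\eta$ acts as $-1$ on $P$, and it swaps the two equilateral cycles up to sign. Hence

$$\sum\xi_j^2=2\xi^2+\xi'^2,\qquad (\xi,\xi')\ne(0,0),$$

where a missing point contributes zero. This sum is nonzero, because $-2$ is not a square in $\mathbb Q(\sqrt{-3})$.

Under conjugation by $C$, the operator $N$ splits into components with the five distinct eigenvalues $\lambda^{-2},\dots,\lambda^2$. Each component preserves $\widetilde F$. The two extreme ones are $(\sum\xi_j^2)\langle\cdot,e\rangle e$ and its complex conjugate.

The two products of these operators are nonzero multiples of the projections onto $\mathbb Ce$ and $\mathbb C\bar e$. Since $C$ is a linear combination of these projections and the identity, it preserves $\widetilde F$. Therefore $M_\beta$ preserves $F$.

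## References

A. Anurag and R. H. Goodman (2025), Phase portraits and the bifurcation set for the three-vortex interaction system, arXiv:2504.16038.

H. Aref (1979), Motion of three vortices, Phys. Fluids 22, 393–400.

H. Aref and N. Pomphrey (1982), Integrable and chaotic motions of four vortices I, Proc. Roy. Soc. London A 380, 359–387.

V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko (1988), Singularities of Differentiable Maps, vol. II, Birkhäuser.

M. Bobieński and P. Mardešić (2008), Pseudo-Abelian integrals along Darboux cycles, Proc. London Math. Soc. 97, 669–688.

R. Conte and L. de Seze (2015), Exact solution of the planar motion of three arbitrary point vortices, arXiv:1511.00069.

T. Gallay and V. Šverák (2026), The three-vortex system: Hopf fibration, symplectic reduction, and near-collisions, arXiv:2609.10847.

W. Gröbli (1877), Specielle Probleme über die Bewegung geradliniger paralleler Wirbelfäden, Zürcher und Furrer, Zürich.

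A. Khovanskii (2014), Topological Galois Theory, Springer.

X. Leoncini, L. Kuznetsov and G. M. Zaslavsky (2000), Motion of three vortices near collapse, Phys. Fluids 12, 1911–1927.

D. Novikov (2009), On limit cycles appearing by polynomial perturbation of Darbouxian integrable systems, Geom. Funct. Anal. 18, 1750–1773.

E. A. Novikov (1975), Dynamics and statistics of a system of vortices, JETP 41, 937–943.

L. A. Rubel (1989), A survey of transcendentally transcendental functions, Amer. Math. Monthly 96, 777–788.

J. L. Synge (1949), On the motion of three vortices, Canad. J. Math. 1, 257–270.
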